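# A Short Proof for Scheduling in the Secretary Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits online makespan minimization on $m$ identical machines when a known number of jobs arrives in uniformly random order. The main theorem of Albers and Janke [3] provides a deterministic algorithm that is nearly $1.535$-competitive. As $m\to\infty$, it meets this ratio on all but a vanishing fraction of the orders, and it meets a constant ratio on every order.

We give a short, self-contained proof of this result by means of a simpler algorithm. Large jobs go to a least loaded machine, and small jobs go to a most loaded machine below a threshold. The analysis needs one second-moment estimate and a few counting arguments. It also gives better constants: the ratio is $1.5$ on nearly all orders and at most $3$ on all of them.

## 1 Introduction

In makespan minimization, a set $\mathcal J$ of $n$ jobs must be distributed, without preemption, over $m$ identical machines. The load of a machine is the total size of its jobs. The objective is to minimize the largest load, called the *makespan*. An online algorithm sees the jobs one at a time and must commit to a machine for each job before it sees the next.

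In the *adversarial model*, both the jobs and their order are chosen to harm the algorithm. In the *secretary model*, the adversary chooses only the jobs. Their order is uniformly random, and the algorithm knows $n$. In both models the benchmark is the optimum offline makespan $\mathrm{OPT}$.

**Previous work:** Graham [7] proved that always using a least loaded machine is $(2-1/m)$-competitive in the adversarial model. Algorithms that deliberately keep some machines lightly loaded [4, 8, 1, 6] lowered the ratio to $1.9201$ for large $m$. For general $m$, deterministic algorithms cannot beat $1.887$ [11], and randomized ones cannot beat $e/(e-1)$ [5, 10].

Under random arrival, the ratio of Graham's rule still tends to $2$ [9]. Albers and Janke obtained $1.8478$ without knowledge of $n$ [2]. For the secretary model they obtained $(1+\sqrt{13})/3\approx1.535$, and showed that no ratio below $1.257$ is possible on nearly all orders [3]. We know of no later improvement or simplification of their upper bound.

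The algorithm of [3] rounds job sizes, estimates the cardinality of each size class, and schedules placeholders for the jobs it expects. It keeps reserve machines for prediction errors and chooses between two strategies. Sometimes it has to abandon the first strategy midway, and this case is the hardest part of the analysis.

**Our contribution:** We prove that there is a deterministic, nearly $1.5$-competitive algorithm. This implies the guarantee in the main theorem of [3], in the same model and for the same measure. The simplification comes from replacing the algorithm; we do not reanalyze the one in [3]. We need no rounding, size classes, placeholders, reserve machines or recovery from a failed strategy. Inputs dominated by a few jobs need no separate treatment either.

The idea is that a random order makes room for large jobs without any planning. If small jobs are packed tightly, then a fraction $\varphi$ of the input fills slightly fewer than $\varphi m$ machines. The remaining machines outnumber the large jobs still to come. As a result, small jobs never occupy space that a large job will need (Lemma 10), and it remains to analyze Graham's rule on roughly $m$ or fewer large jobs.

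Several ingredients are borrowed. From [2, 3] we take the reduction to stable sequences and the use of three classical lower bounds on $\mathrm{OPT}$. Our Lemma 4 is a variant of their Load Lemma. From [3] we also take the greedy sampling phase, the observation that the largest jobs rarely come last, and the weighted count of big and medium jobs. Choosing the most loaded admissible machine is the Best Fit principle, used for this problem in [8]. Examining the jobs that lift each machine above a given level is standard in adversarial analyses such as [1, 6]. Everything we use is proved below.

## 2 Notation

Job sizes are non-negative and not all zero. An order $\sigma$ turns $\mathcal J$ into a sequence $\mathcal J^\sigma$, on which algorithm $A$ has makespan $A(\mathcal J^\sigma)$. We name the jobs $J_1,\dots,J_n$ in order of arrival and write $p_1,\dots,p_n$ for their sizes. Let
$$L^t=\frac{p_1+\dots+p_t}{m},\qquad p^t_{\max}=\max(p_1,\dots,p_t),\qquad p_{\max}=p_{\max}^n .$$
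Loads *at time $t$* are measured just before $J_t$ is assigned. If its machine has load $s_t$ at that time, then $J_t$ *starts* at $s_t$ and *ends* at $s_t+p_t$.

We rank the jobs by size, breaking ties independently of $\sigma$. The set $T(x)$ consists of the $\lceil x\rceil$ largest jobs, or of all jobs if there are fewer.

## 3 Competitiveness on nearly all orders

We use the measure of [2, 3].

**Definition 1.** A deterministic online algorithm $A$ is *nearly $c$-competitive* if it has both of the following properties.

- There is a constant $K$, independent of $m$, such that $A(\mathcal J^\sigma)\le K\cdot\mathrm{OPT}$ for all $\mathcal J$ and $\sigma$.
- For each $\varepsilon>0$ there is an $m(\varepsilon)$ such that $\mathbf P_\sigma[A(\mathcal J^\sigma)\ge(c+\varepsilon)\mathrm{OPT}]\le\varepsilon$ for all $m\ge m(\varepsilon)$ and all $\mathcal J$.

## 4 Basic properties

**Proposition 2.** *We have $L^t\le\mathrm{OPT}$ and $p^t_{\max}\le\mathrm{OPT}$ for all $t$. At most $m$ jobs are larger than $\mathrm{OPT}/2$.*

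*Proof.* The makespan of any schedule is at least its average load and at least the size of each job. In an optimal schedule, no two jobs larger than $\mathrm{OPT}/2$ share a machine. ∎

**Lemma 3.** *At time $t$, the least load is at most $L^t$. For each $x>0$, at most $xm$ machines have load greater than $L^t/x$.*

*Proof.* The loads sum to at most $mL^t$. ∎

### 4.1 Sampling and evenly spread weights

Throughout the paper, $\delta=m^{-1/20}$. We have not optimized the exponent.

Give each job a weight in $[0,1]$ that does not depend on the order. Let $W$ be the total weight and $W(\varphi)$ the weight of the first $\lfloor\varphi n\rfloor$ jobs. The weights are *evenly spread* if
$$|W(\varphi)-\varphi W|\le\delta^6m\qquad\text{for all }\varphi\in[0,1].$$
A set of jobs is evenly spread if its indicator weights are.

**Lemma 4.** *If $W\le2m$, the weights are evenly spread with probability at least $1-60\delta^2$.*

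*Proof.* Let $X_t$ be the weight of $J_t$. By symmetry, all pairs of distinct positions have the same covariance. It is non-positive because $\sum_tX_t$ is constant. Hence
$$\operatorname{Var}W(\varphi)\le\sum_{t=1}^n\mathbf E[X_t^2]\le W\le2m .$$
The mean of $W(\varphi)$ differs from $\varphi W$ by at most $W/n\le1$, so $\mathbf E[(W(\varphi)-\varphi W)^2]\le3m$. Markov's inequality gives
$$\mathbf P\big[\,|W(\varphi)-\varphi W|>\delta^6m/2\,\big]\le\frac{12}{\delta^{12}m}=12\delta^8 .$$
Let $g=\lceil4\delta^{-6}\rceil\le5\delta^{-6}$. With probability at least $1-60\delta^2$, the deviation is at most $\delta^6m/2$ at every multiple of $1/g$ in $[0,1]$. Between consecutive multiples, $W(\varphi)$ is non-decreasing and $\varphi W$ changes by at most $2m/g\le\delta^6m/2$. The claim follows. ∎

## 5 The nearly 1.5-competitive algorithm

The jobs $J_t$ with $t\le\delta^2n$ form the *sample*. Let $q\ge0$ be the least number such that at most $(\delta^2+\delta^6)m$ sample jobs are larger than $q$. For $t>\delta^2n$, the algorithm computes an *estimate* $B_t$ and a *threshold* $C_t$:
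$$B_t=\max\left\{2q,\ \ p^t_{\max},\ \ \max_{\delta^2n<u\le t}\frac{L^u}{u/n-\delta^3}\right\},\qquad C_t=\min\Big\{B_t,\ \ 2\max(p^t_{\max},L^t)\Big\}.$$
The three terms of $B_t$ correspond to the three bounds in Proposition 2. Note that $B_t$ is non-decreasing in $t$. The second term of $C_t$ protects against orders on which $B_t$ is far too high.

A job $J_t$ outside the sample is *small* if $p_t\le B_t/2$ and *critical* otherwise. A machine is *available* at time $t$ if its load is at most $C_t$. Since $C_t\ge L^t$, a least loaded machine is always available.

**Statement of the algorithm:** If $n\le m$, each job gets its own machine. Otherwise we use the following rule, breaking ties by machine index.

> **Algorithm $A$: assigning job $J_t$.**
>
> 1. If $J_t$ is a sample job or critical, assign it to a least loaded machine.
> 2. If $J_t$ is small, assign it to a most loaded available machine.

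We call the jobs assigned in line 1 *greedy*.

## 6 Analysis of the algorithm

**Theorem 5.** *Algorithm $A$ is nearly $\frac32$-competitive, and hence nearly $\frac{1+\sqrt{13}}3$-competitive. More precisely, for all $m$ and $\mathcal J$, its makespan never exceeds $3\,\mathrm{OPT}$, and*
$$\mathbf P_\sigma\Big[A(\mathcal J^\sigma)>\big(\tfrac32+4\delta\big)\mathrm{OPT}\Big]\le48\delta .$$

Taking expectations gives the following.

**Corollary 6.** *The expected makespan of $A$ in the secretary model is at most $\big(\frac32+O(m^{-1/20})\big)\mathrm{OPT}$.*

As in [3], the proof has three parts. The first concerns arbitrary orders.

**Main Lemma 1.** *On every sequence, the makespan of $A$ is at most $3\,\mathrm{OPT}$.*

The other two concern *stable* sequences, which are defined in Section 6.2. Both assume $n>m$ and $\delta\le1/6$.

**Main Lemma 2.** *A uniformly random order is stable with probability at least $1-48\delta$.*

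**Main Lemma 3.** *On every stable sequence, the makespan of $A$ is at most $(\frac32+4\delta)\mathrm{OPT}$.*

*Proof of Theorem 5.* Main Lemma 1 is the worst-case bound. The probability bound is trivial if $\delta>1/6$. It is also trivial if $n\le m$, since $A$ is then optimal. In all other cases it follows from Main Lemmas 2 and 3. The second condition of Definition 1 therefore holds as soon as $48\delta\le\varepsilon$. ∎

### 6.1 Arbitrary orders. Proof of Main Lemma 1

We may assume $n>m$. By Proposition 2 and Lemma 3, a greedy job $J_t$ has $s_t\le L^t\le\mathrm{OPT}$, and a small job has $s_t\le C_t\le2\,\mathrm{OPT}$. In both cases $p_t\le\mathrm{OPT}$. ∎

### 6.2 Stable sequences. Proof of Main Lemma 2

From now on, $n>m$ and $\delta\le1/6$. Scaling all sizes does not change the decisions of $A$, so we also assume $\mathrm{OPT}=1$. Let $T^+=T\big((1+3\delta^4)m\big)$. Since $\delta^4m\ge1$, we have $|T^+|\le(1+4\delta^4)m\le2m$.

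Job $J_t$ is *early* if $t\le(1-\delta)n$ and *late* otherwise. A job of size $p$ is

- *big* if $p>1-p_{\max}/2$,
- *medium* if $p_{\max}/2<p\le1-p_{\max}/2$.

The sets of big and medium jobs do not depend on the order. They are used only in the analysis.

**Definition 7.** A sequence is *stable* if it satisfies the following conditions.

- **(S1)** The job sizes, viewed as weights, are evenly spread. So are the sets $T(m/2)$, $T(m)$ and $T^+$.
- **(S2)** Some job of size $p_{\max}$ is early.
- **(S3)** At most one third of the medium jobs are late.

*Proof of Main Lemma 2.* The sizes lie in $[0,1]$ and sum to at most $m$. Four applications of Lemma 4 show that (S1) fails with probability at most $240\delta^2\le40\delta$.

Any fixed job is late with probability at most $\delta+1/n\le2\delta$. Thus (S2) fails with probability at most $2\delta$. By Markov's inequality, (S3) fails with probability at most $6\delta$. These bounds sum to $48\delta$. ∎

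### 6.3 Analysis on stable sequences. Proof of Main Lemma 3

Fix a stable sequence. The rest of the proof is deterministic.

#### The estimates

**Lemma 8.**

*(a) We have $B_t\le1+2\delta$ for all $t>\delta^2n$.*

*(b) For every $t$, fewer than $(1-t/n+\delta^3)m$ critical jobs arrive after $J_t$.*

*(c) At most $(1-\delta/2)m$ critical jobs are early.*

*Proof.* All jobs larger than $1/2$ lie in $T(m)$. By (S1), at most $(\delta^2+\delta^6)m$ of them are in the sample, so $2q\le1$. Also $p_{\max}^t\le1$. For $u>\delta^2n$, condition (S1) gives
$$\frac{L^u}{u/n-\delta^3}\le\frac{u/n+\delta^6}{u/n-\delta^3}\le\frac{1+\delta^4}{1-\delta}\le1+2\delta .$$
This proves (a).

Next we show that every critical job lies in $T^+$. This is clear if $T^+=\mathcal J$. Otherwise the sample contains at least
$$\delta^2(1+3\delta^4)m-\delta^6m>(\delta^2+\delta^6)m$$
jobs of $T^+$, so one of them has size at most $q$. Critical jobs are larger than $q$ and hence lie in $T^+$ too.

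By (S1), the number of jobs of $T^+$ that arrive after $J_t$ is at most
$$(1-t/n)|T^+|+\delta^6m\le(1-t/n+5\delta^4)m .$$
Likewise, at most $(1-\delta+5\delta^4)m$ jobs of $T^+$ are early. Parts (b) and (c) follow because $5\delta^4<\delta^3\le\delta/2$. ∎

#### Small jobs leave room for critical jobs

**Lemma 9.** *At each time $t>\delta^2n$, there are more available machines than critical jobs arriving after $J_t$.*

*Proof.* Suppose first that $C_t=B_t$. Then $C_t\ge L^t/(t/n-\delta^3)$. By Lemma 3, at least $(1-t/n+\delta^3)m$ machines are available, and Lemma 8(b) gives the claim.

Otherwise $C_t=2\max(p^t_{\max},L^t)<B_t$. By Lemma 3, at least $m/2$ machines are available. Each later critical job is larger than $B_t/2>p^t_{\max}$, and hence larger than every sample job. By (S1), the sample contains a job of $T(m/2)$, since $\delta^2m/2>\delta^6m$. So there are at most $\lceil m/2\rceil-1<m/2$ later critical jobs. ∎

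The next lemma takes the place of the placeholders in [3].

**Lemma 10.** *If $J_t$ is greedy, then no small job arriving before $J_t$ starts below $s_t$.*

*Proof.* Suppose otherwise, and let $J_u$ be the last small job before $J_t$ with $s_u<s_t$. Then $J_t$ arrives after the sample and is therefore critical.

Let $a$ be the number of machines available at time $u$. Job $J_u$ went to a most loaded one, so all $a$ had load below $s_t$. At time $t$, every machine has load at least $s_t$. Hence each of the $a-1$ available machines that did not get $J_u$ receives a job strictly between $J_u$ and $J_t$.

On each of these machines, the first such job starts below $s_t$. By the choice of $u$, it is critical. Together with $J_t$, this gives $a$ critical jobs after $J_u$, contradicting Lemma 9. ∎

**Lemma 11.** *Every early greedy job $J_t$ satisfies $s_t\le4\delta$.*

*Proof.* By Lemma 8(c), at least $\delta m/2$ machines hold no critical job at time $t$. Each has load at least $s_t$. By Lemma 10, all jobs on such a machine that start below $s_t$ are sample jobs. So each of these machines holds sample jobs of total size at least $s_t$.

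By (S1), the whole sample has size at most $(\delta^2+\delta^6)m\le2\delta^2m$. Thus $s_t\cdot\delta m/2\le2\delta^2m$. ∎

#### Final proof of Main Lemma 3

By Lemma 8(a), a small job $J_t$ ends no later than $C_t+B_t/2\le\frac32B_t\le\frac32+3\delta$.

Suppose that a greedy job $J_t$ ends after $\frac32+4\delta$. Since $s_t\le1$ and $p_t\le p_{\max}\le1$, we get
$$p_{\max}>\tfrac12\qquad\text{and}\qquad s_t-4\delta>\tfrac32-p_{\max}\ge1-\frac{p_{\max}}2. \tag{1}$$

At time $t$, all loads are at least $s_t>0$. On each machine, select the job that raised its load from below $s_t$ to at least $s_t$. Select $J_t$ as well. These $m+1$ distinct jobs all end at $s_t$ or later, and by Lemma 10 they are all greedy. Consider a selected job $J_u$.

- If $J_u$ is early, Lemma 11 gives $p_u\ge s_t-4\delta$. By (1), it is big.
- If $J_u$ is late, it lies outside the sample and is therefore critical. By (S2), $p_u>B_u/2\ge p_{\max}/2$. So it is big or medium.

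Let $n_{\rm big}$ and $n_{\rm med}$ be the numbers of big and medium jobs in $\mathcal J$. Every selected job is either big or a late medium job, so (S3) yields
$$m+1\le n_{\rm big}+\frac{n_{\rm med}}3. \tag{2}$$

Now consider an optimal schedule, in which all loads are at most $1$. All big and medium jobs are larger than $p_{\max}/2$. Hence a big job shares its machine with no other big or medium job. By (1), medium jobs are larger than $1/4$, so a machine holds at most three of them. Therefore $n_{\rm big}+n_{\rm med}/3\le m$, contradicting (2). ∎
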